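\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\di #1{\langle #1\rangle}

\begin{document}
\title{Prouhet's partition problem with parts of bounded size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that there is an absolute constant $c_0$ such that, whenever $N\ge c_0^dm$, the set $\{1,\ldots,N\}$ can be split into $m$ parts with equal sums of $r$-th powers for $r=0,1,\ldots,d$ if and only if $m$ divides $\binom N1,\ldots,\binom N{d+1}$. Thus for fixed $d$ the least such $N$ has order $m$, while the constructions of Prouhet and of Choudhry give $m^{d+1}$ and $2m^d$. We also obtain equal-sum partitions, with parts of bounded size, of sets of primes of relative density greater than $1/2$.
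\end{abstract}
\maketitle

\section{Introduction}

A partition of $\{1,\ldots,N\}$ into $m\ge2$ parts $A_1,\ldots,A_m$ is a \emph{Prouhet partition of degree $d$} if
$$
\sum_{x\in A_1}x^r=\sum_{x\in A_2}x^r=\cdots=\sum_{x\in A_m}x^r\qquad(r=0,1,\ldots,d).
$$
In 1851 Prouhet \cite{Prouhet} found such a partition for $N=m^{d+1}$, by sorting the integers according to their digit sums in base $m$ (see \cite{Wright} for the history). This leaves the problem of deciding which lengths $N$ are possible, and in particular of estimating the least one, which we denote by $N(d,m)$.

For two parts and small degrees, the problem was studied by Boyd \cite{Boyd} and by Buhler, Golan, Pratt and Wagon \cite{BGPW}. Bolker, Offner, Richman and Zara \cite{BORZ} listed all the lengths when $m\le3$ and $d\le2$. Further partitions can be derived from orthogonal arrays \cite{IMSU}. For general $m$, the best bound known to us is Choudhry's \cite{Choudhry}
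$$
N(d,m)\le2m^d,
$$
which is also the bound used in the recent work \cite{GHR} on fair dice. If the $m$ sets are not required to fill an interval, then the pigeonhole principle gives solutions whose size is independent of $m$ \cite[\S21.9]{HW}. So it is natural to ask whether a whole interval can be split into parts of bounded size.

Similar questions occur in design theory. Kuperberg, Lovett and Peled \cite{KLP} obtained designs from a local limit theorem. Lovett, Rao and Vardy \cite{LRV} extended their method to partitions into $m$ designs, under a symmetry assumption and with parts of size at least $m^6$. Zero-sum partitions of finite groups into sets of bounded size were constructed by M\"uyesser and Pokrovskiy \cite{MP}.

In a Prouhet partition, every polynomial of degree at most $d$ has the same sum over each part. Since $\sum_{x=1}^N\binom{x-1}{r-1}=\binom Nr$, we must have
\begin{equation}\label{div}
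m\ \Big|\ \binom Nr\qquad(r=1,\ldots,d+1).
\end{equation}
Our main result says that there is no other obstruction once the size of the parts passes a bound independent of $m$.

\begin{Thm}\label{t1}
There is an absolute constant $c_0$ with the following property. Let $d\ge1$, $m\ge2$ and $N\ge c_0^dm$. Then $\{1,\ldots,N\}$ has a Prouhet partition of degree $d$ into $m$ parts if and only if \eqref{div} holds. Consequently
$$
N(d,m)\le(c_0^d+9^d)\,m.
$$
\end{Thm}

The linear dependence on $m$ is clearly optimal. The exponential dependence on $d$ in the criterion is also necessary: we shall see in Section 5 that the criterion is false for every $d\ge3$ if $c_0^d$ is replaced by $2^{d-1}$.

The proof uses no digit patterns, and it applies to sets with no explicit structure.

\begin{Thm}\label{t2}
For each $\delta>1/2$ there is $k_0(\delta)$ with the following property. Let $P$ be a set of odd primes not exceeding $N$, with $|P|\ge\delta\pi(N)$. Suppose that $|P|=mk$, where $k\ge k_0(\delta)$. Then $P$ can be split into $m$ sets of size $k$ with equal sums if and only if
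$$
\sum_{p\in P}p\equiv mk\pmod{2m}.
$$
\end{Thm}

The constant $1/2$ cannot be lowered. Let $P$ consist of $3$ and the primes $p\le N$ with $p\equiv1\pmod3$. After deleting $7$ or $13$ or both if necessary, $P$ has an even number of elements in each odd class modulo $4$, so the congruence holds with $m=2$. But any two halves of $P$ have different sums modulo $3$.

Both results rest on a partition theorem for integer vectors. Let $A$ be a set of $n$ elements, and let $f:A\to\Z^d$ be a map whose image lies in no affine hyperplane. Write $e(x)=e^{2\pi ix}$ and $\T=\R/\Z$. For non-empty $X\subseteq A$ put
$$
s(X)=\sum_{a\in X}f(a),\qquad \bar f_X=\frac{s(X)}{|X|},\qquad F_X(\theta)=\frac1{|X|}\sum_{a\in X}e(\theta\cdot f(a)),
$$
and let $\bar f=\bar f_A$ and $F=F_A$. Let $\Gamma$ be the covariance matrix of $f(a)$ for a uniformly random $a\in A$. Define
$$
|\theta|_*=(\theta^T\Gamma\theta)^{1/2},\quad \|x\|=(x^T\Gamma^{-1}x)^{1/2},\quad \rho(\theta)=\min_{z\in\Z^d}|\theta-z|_*,
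$$
and $V=(\det\Gamma)^{1/2}$. The norms $|\cdot|_*$ and $\|\cdot\|$ are dual to each other. For an integer $B\ge\max\{2,d\}$, we call $f$ \emph{$B$-regular} if
\begin{enumerate}
\item[(i)] $\|f(a)-\bar f\|\le B$ for all $a\in A$;
\item[(ii)] $1-|F(\theta)|\ge B^{-1}\min\{1,\rho(\theta)^2\}$ for all $\theta\in\R^d$;
\item[(iii)] $\int_{\T^d}|F(\theta)|^{2B}\,d\theta\le\exp(B)/V$.
\end{enumerate}

\begin{Thm}\label{t3}
There is an absolute constant $C$ with the following property. Let $f$ be $B$-regular. Suppose that the integers $k_1,\ldots,k_m\ge B^C$ have sum $n$, that the vectors $S_1,\ldots,S_m\in\Z^d$ have sum $s(A)$, and that
$$
\|S_i-k_i\bar f\|\le B^{-C}k_i\qquad(i=1,\ldots,m).
$$
Then $A$ has a partition $A_1,\ldots,A_m$ with $|A_i|=k_i$ and $s(A_i)=S_i$ for every $i$.
\end{Thm}

Section 2 contains the proof of Theorem \ref{t3}. Theorems \ref{t1} and \ref{t2} are deduced from it in Sections 3 and 4.

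\section{Proof of Theorem \ref{t3}}

We first cut most of $A$ into small pieces whose sums take only $2d$ values. Pieces with the same sum are interchangeable, so we have much freedom in assembling them into parts. We then use this freedom to pass the errors caused by the uncovered elements from one part to the next, until they cancel.

Let $c$ be a sufficiently large absolute integer, and put
$$
\ell=B^c,\qquad j=\ell^6,\qquad K=\ell^{14},\qquad \gamma=\frac1{128B^3},\qquad C=84c.
$$
Then $n\ge B^C=K^6$. All implied constants in this section are absolute and independent of $c$.

We need three simple facts. First, if $z\in\Z^d$ is non-zero, then $z\cdot f$ is integer-valued and non-constant, so (i) gives $|z|_*\ge1/(2B)$. Hence $\rho(\theta)=|\theta|_*$ whenever $|\theta|_*\le1/(4B)$. As a Euclidean ball of radius $\xi$ contains a cube of side $\xi/d$, it follows that
\begin{equation}\label{ball}
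\operatorname{meas}\{\theta\in\T^d:\rho(\theta)<\xi\}\ge(\xi/B)^B/V\qquad(0<\xi\le1/(4B)).
\end{equation}
Second, the integral in (iii) is $n^{-2B}$ times the number of solutions of
\begin{equation}\label{energy}
f(a_1)+\cdots+f(a_B)=f(b_1)+\cdots+f(b_B)
\end{equation}
in $A$. The diagonal solutions show that $V\le(3n)^B$. Third, among the differences $f(a)-f(b)$ we can fix linearly independent vectors $v_1,\ldots,v_d$, and $\|v_i\|\le2B$. So every $x\in\R^d$ can be written as
\begin{equation}\label{round}
x=z+\sum_{i=1}^dt_iv_i,\qquad z\in\Z^d,\quad|t_i|\le\frac12,\quad\|x-z\|\le B^2.
\end{equation}

Call a set $X\subseteq A$ \emph{typical} if $|X|\ge n/K$ and $|F_X(\theta)-F(\theta)|\le\gamma$ for all $\theta$. The first lemma is a form of the local limit theorem.

\begin{Lem}\label{l1}
Let $X$ be typical, let $u\ge\ell$, and let $T\in\Z^d$ satisfy $\|T-u\bar f_X\|\le u^{1/5}$. Choose $a_1,\ldots,a_u\in X$ independently and uniformly, and let $\Omega$ be the event that $f(a_1)+\cdots+f(a_u)=T$. Then $\Prob(\Omega)>0$, and for all $a,b\in X$,
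$$
\Prob(a_1=a,\ a_2=b\mid\Omega)=(1+O(u^{-1/6}))|X|^{-2}.
$$
\end{Lem}

\begin{proof}
Let $w=u-2$ and $I=\int_{\T^d}|F_X|^w$. Fix $a,b\in X$ and put $T'=T-f(a)-f(b)$, so that $\|T'-w\bar f_X\|\le u^{1/5}+4B\le2u^{1/5}$. It is enough to prove that
\begin{equation}\label{llt}
\int_{\T^d}F_X(\theta)^we(-\theta\cdot T')\,d\theta=(1+O(u^{-1/6}))I,
\end{equation}
because the left side equals $\Prob(\Omega\mid a_1=a,\ a_2=b)$.

Let $\xi=u^{-2/5}$. We claim that
\begin{equation}\label{gap}
1-|F_X(\theta)|^2\ge\frac{\xi^2}{8B}\qquad\text{if }\rho(\theta)\ge\xi.
\end{equation}
If $\rho(\theta)\ge1/(8B)$, then (ii) gives $|F(\theta)|\le1-2\gamma$. Thus $1-|F_X(\theta)|^2\ge\gamma$, which suffices. Otherwise we may assume that $\xi\le\rho(\theta)=|\theta|_*<1/(8B)$. Choose a positive integer $q$ with $1/(8B)\le q|\theta|_*\le1/(4B)$. Then $\rho(q\theta)=q|\theta|_*$, so the first case applies to $q\theta$. Now $1-|F_X(\theta)|^2$ is the mean of $1-\cos(2\pi\theta\cdot(f(x)-f(y)))$ over $x,y\in X$, and $1-\cos qt\le q^2(1-\cos t)$. Therefore
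$$
1-|F_X(\theta)|^2\ge q^{-2}\gamma\ge16B^2\xi^2\gamma=\frac{\xi^2}{8B},
$$
as claimed.

Equation \eqref{energy} has no more solutions in $X$ than in $A$, so $\int|F_X|^{2B}\le(3K^2)^B/V$. Together with \eqref{gap}, this gives
\begin{equation}\label{tail}
\int_{\rho(\theta)\ge\xi}|F_X(\theta)|^w\,d\theta\le\exp\Big(-\frac{u^{1/5}}{32B}\Big)\frac{(3K^2)^B}V.
\end{equation}

Next suppose that $|\theta|_*<\xi$. The function $\theta\cdot(f-\bar f_X)$ has mean zero on $X$ and is bounded by $2B|\theta|_*$. Hence $F_X(\theta)e(-\theta\cdot\bar f_X)$ has real part $1-O(B^2|\theta|_*^2)$ and imaginary part $O(B^3|\theta|_*^3)$. In particular $|F_X(\theta)|^w\ge1/2$ when $|\theta|_*<1/u$, and \eqref{ball} yields $I\ge(uB)^{-B}/(2V)$. Since $B\le u^{1/c}$ and $K\le u^{14}$, the right side of \eqref{tail} is at most $I/u$. Finally, for $|\theta|_*<\xi$ the integrand in \eqref{llt} has argument
$$
O(uB^3\xi^3+\xi u^{1/5})=O(B^3u^{-1/5})=O(u^{-1/6}).
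$$
This proves \eqref{llt}.
\end{proof}

The pieces are produced by a random greedy process, in the spirit of R\"odl's method \cite{Rodl}.

\begin{Lem}\label{l2}
Let $\sigma_1,\ldots,\sigma_h\in\Z^d$, where $n-h\ell\ge n/K$. Suppose that for $1\le t\le h$,
$$
\|\sigma_t-\ell\bar f\|\le8B^3,\qquad\|\sigma_1+\cdots+\sigma_t-t\ell\bar f\|\le8B^3\,\frac{n-t\ell}\ell.
$$
Then $A$ contains pairwise disjoint sets $U_1,\ldots,U_h$ of size $\ell$ with $s(U_t)=\sigma_t$.
\end{Lem}

\begin{proof}
Let $X_0=A$ and $n_t=n-t\ell$. Suppose that $U_1,\ldots,U_t$ have been chosen, and let $X_t$ be the complement of their union. We stop if $t=h$ or if $X_t$ is not typical. Otherwise we choose $U_{t+1}$ uniformly among the $\ell$-subsets of $X_t$ with sum $\sigma_{t+1}$.

To see that this is possible, note that the hypothesis gives $\ell\|\bar f_{X_t}-\bar f\|\le8B^3$. So $\|\sigma_{t+1}-\ell\bar f_{X_t}\|\le16B^3\le\ell^{1/5}$, and Lemma \ref{l1} applies with $u=\ell$. Given $\Omega$, the probability that two of the $a_i$ coincide is $O(\ell^2/n_t)=O(1/\ell)$. Hence the required subsets exist. Moreover, the law of a random element of $U_{t+1}$ is within $O(\ell^{-1/6})$ of the uniform law on $X_t$ in total variation.

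Let $X$ be the set left when the process stops. It suffices to show that $X$ is typical with positive probability. Fix $g:A\to[-1,1]$, and let $g_t$ be the mean of $g$ on $X_t$, kept constant after the process stops. While the process runs,
$$
g_{t+1}-g_t=\frac1{n_{t+1}}\Big(\ell g_t-\sum_{a\in U_{t+1}}g(a)\Big).
$$
This is at most $2\ell K/n$ in absolute value, and its expectation given the past is $O(\ell^{-1/6}\cdot\ell/n_{t+1})$. As $\sum_{t<h}\ell/n_{t+1}\le1+\log K$, the absolute values of these expectations add up to at most $\gamma/8$. After subtracting them we have a martingale with at most $n/\ell$ increments, each bounded by $4\ell K/n$. By Azuma's inequality and $n\ge K^6$,
\begin{equation}\label{azuma}
\Prob(|g_h-g_0|>\gamma/4)\le2\exp\Big(-\frac{\gamma^2n}{2^{11}\ell K^2}\Big)\le2\exp(-\sqrt n).
\end{equation}

Put $\epsilon=\gamma/(8\pi B)$, and let $\Theta$ be a maximal $\epsilon$-separated subset of $\T^d$ for the metric $\rho(\theta-\theta')$. By \eqref{ball},
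$$
|\Theta|\le V(2B/\epsilon)^B\le n^{2B}.
$$
Apply \eqref{azuma} to the real and imaginary parts of $e(\theta\cdot f)$ for each $\theta\in\Theta$. Since $4n^{2B}\exp(-\sqrt n)<1$, with positive probability $|F_X-F|\le\gamma/2$ on $\Theta$. Multiplying $F_X-F$ by $e(-\theta\cdot\bar f)$ and using (i), we see that $|F_X-F|$ has Lipschitz constant at most $4\pi B$ in our metric. Thus $|F_X-F|\le\gamma$ everywhere, and $X$ is typical.
\end{proof}

We also use the Steinitz lemma, in the form due to Grinberg and Sevast'yanov \cite{GS}.

\begin{Lem}\label{l3}
Suppose that finitely many vectors in a $d$-dimensional real normed space have sum zero and norms at most $M$. Then they can be ordered so that every partial sum has norm at most $dM$.
\end{Lem}

Now we prove Theorem \ref{t3}. We begin by subdividing the parts. For each $i$, choose integers $0=x_0<\cdots<x_q=k_i$ whose consecutive differences lie in $[K,2K]$. By \eqref{round} there are $z_t\in\Z^d$ with $\|z_t-x_tS_i/k_i\|\le B^2$, where $z_0=0$ and $z_q=S_i$. Replace $(k_i,S_i)$ by the $q$ pairs $(x_t-x_{t-1},z_t-z_{t-1})$. A partition for the new data gives one for the old data. So, after renaming, we may assume that
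$$
K\le k_i\le2K,\qquad\|S_i-k_i\bar f\|\le2B^2+2\le2B^3,\qquad\frac n{2K}\le m\le\frac nK.
$$

Write $\ell\bar f=z+\sum t_iv_i$ as in \eqref{round}. Let $\mathcal S$ be the set of the $2d$ vectors $\sigma=z\pm dv_i$, with the corresponding weights $\lambda_\sigma=(1\pm t_i)/(2d)$. Then
$$
\lambda_\sigma\ge\frac1{4d},\qquad\sum_{\sigma}\lambda_\sigma=1,\qquad\sum_\sigma\lambda_\sigma(\sigma-\ell\bar f)=0,\qquad\|\sigma-\ell\bar f\|\le3B^2.
$$
For $1\le i\le m$ and $\sigma\in\mathcal S$, define
$$
u_{i,\sigma}=\Big\lfloor\lambda_\sigma\Big(\frac{k_i}\ell-1\Big)\Big\rfloor,\qquad r_i=k_i-\ell\sum_\sigma u_{i,\sigma},\qquad R_i=S_i-\sum_\sigma u_{i,\sigma}\sigma.
$$
Each of the $2d$ roundings is by less than $1$, so
\begin{equation}\label{rem}
u_{i,\sigma}\ge j,\qquad\ell\le r_i\le3B\ell,\qquad\|R_i-r_i\bar f\|\le2B^3+6dB^2\le8B^3.
\end{equation}

Let $\sigma_1,\ldots,\sigma_h$ be a list in which each $\sigma\in\mathcal S$ occurs $\sum_iu_{i,\sigma}$ times. Then $n-h\ell=\sum r_i\ge m\ell\ge n/K$. The $h+m$ vectors $\sigma_t-\ell\bar f$ and $R_i-r_i\bar f$ have sum zero, whence
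$$
\|\sigma_1+\cdots+\sigma_t-t\ell\bar f\|\le8B^3(h-t+m)\le8B^3\,\frac{n-t\ell}\ell.
$$
So Lemma \ref{l2} provides sets $U_1,\ldots,U_h$, which we call the \emph{pieces}. Split the rest of $A$ arbitrarily into sets $L_i$ of size $r_i$, and put $D_i=s(L_i)-R_i$. These errors have sum zero, and $\|D_i\|\le4B^2\ell$ by (i) and \eqref{rem}. By Lemma \ref{l3} we may renumber the indices $i$ so that all partial sums of the $D_i$ have norm at most $4B^3\ell$. Take $T_0\in\Z^d$ with $\|T_0-j\bar f\|\le B^2$, and put
$$
T_i=T_0+D_1+\cdots+D_i.
$$
Then $T_m=T_0$ and $\|T_i-j\bar f\|\le5B^3\ell\le j^{1/5}$.

We claim that there are sets $Y_1,\ldots,Y_m$ of size $j$ with $s(Y_i)=T_i$, whose $mj$ elements lie in $mj$ different pieces. Suppose that $Y_1,\ldots,Y_{i-1}$ have been found. Forbid the elements of $L_1,\ldots,L_m$ and of the pieces already met. There are at most $m(3B\ell+j\ell)\le2j\ell n/K$ of them. Apply Lemma \ref{l1} with $X=A$, $u=j$ and $T=T_i$. Given $\Omega$, some entry is forbidden with probability $O(j^2\ell/K)$, and two entries lie in one piece with probability $O(j^2\ell/n)$. Both probabilities are $O(1/\ell)$, so $Y_i$ exists.

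Form a set $A_i'$ from $L_i$, the $j$ pieces meeting $Y_i$, and further pieces, so that it receives exactly $u_{i,\sigma}$ pieces of sum $\sigma$ for each $\sigma$. Since $u_{i,\sigma}\ge j$, this can be done for all $i$ at once, using every piece exactly once. Then $A_1',\ldots,A_m'$ is a partition of $A$ with $|A_i'|=k_i$, $s(A_i')=S_i+D_i$ and $Y_i\subseteq A_i'$. Finally let $Y_0=Y_m$ and
$$
A_i=(A_i'\setminus Y_i)\cup Y_{i-1}.
$$
These sets again form a partition of $A$ with $|A_i|=k_i$, and
$$
s(A_i)=S_i+D_i-T_i+T_{i-1}=S_i.
$$
This proves Theorem \ref{t3}.\qed

\section{Proof of Theorem \ref{t1}}

Prouhet partitions are preserved by translation, so we work with
$$
A=\{0,1,\ldots,N-1\},\qquad f(x)=\bigg(\binom x1,\ldots,\binom xd\bigg),
$$
where $N\ge4(d+1)$. We shall show that $f$ is $B$-regular with $B=\exp(O(d))$. Write $\di y$ for the distance from $y$ to $\Z$, and let $\Delta_hg(x)=g(x+h)-g(x)$.

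Conditions (i) and (ii) come from short linear relations between the values of a polynomial. This use of local relations follows an idea in \cite{KLP}.

\begin{Lem}\label{l4}
Let $Q=2^{d+3}(d+1)$. Then {\rm(i)} and {\rm(ii)} hold for every $B\ge(2^{d+1}Q)^2$.
\end{Lem}

\begin{proof}
Let $g$ be a real polynomial of degree at most $d$, and let $\nu(y)$ denote either $|y|$ or $\di y$. Put $H=\lfloor(N-1)/(2d+2)\rfloor\ge N/(4d+4)$. For each $x\in A$ there is a sign such that $x\pm ih\in A$ for all $1\le i\le d+1$ and $1\le h\le H$. Since $\Delta_{\pm h}^{d+1}g=0$,
$$
\nu(g(x))\le\sum_{i=1}^{d+1}\binom{d+1}i\nu(g(x\pm ih)).
$$
Averaging over $h$, we get
\begin{equation}\label{sup}
\max_{x\in A}\nu(g(x))\le Q\,\E_{x\in A}\,\nu(g(x)).
\end{equation}
With $g=\theta\cdot(f-\bar f)$ and $\nu(y)=|y|$, this gives $|\theta\cdot(f(x)-\bar f)|\le Q|\theta|_*$ for all $\theta$. So (i) holds.

Now let $|F(\theta)|=1-\eta$. For (ii) we may assume that $\eta<(2^{d+1}Q)^{-2}$. Choose $\beta$ so that $g=\theta\cdot f-\beta$ satisfies $\E\cos(2\pi g(x))=1-\eta$. Since $1-\cos2\pi y\ge8\di y^2$, we have $\E\di{g(x)}^2\le\eta$. By \eqref{sup}, $\di{g(x)}<2^{-d-1}$ for all $x\in A$.

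Let $Z(x)$ be the integer nearest to $g(x)$. For $0\le x\le N-d-2$, the integer $\Delta_1^{d+1}Z(x)=\Delta_1^{d+1}(Z-g)(x)$ has absolute value less than $1$, so it vanishes. Newton's interpolation formula shows that $Z=Z(0)+z\cdot f$ on $A$ for some $z\in\Z^d$. Thus $g-Z$ differs from $(\theta-z)\cdot f$ by a constant, and
$$
\rho(\theta)^2\le|\theta-z|_*^2\le\E(g(x)-Z(x))^2\le\eta.\qedhere
$$
\end{proof}

For fixed $d$, condition (iii) follows from Vinogradov's mean value theorem. To control the dependence on $d$ we give a direct proof, based on Linnik's elementary treatment of Waring's problem \cite{Linnik}. Let $h_1,h_2,\ldots$ be independent and uniform on the integers in $(-N,N)$, and define the real-valued function $\psi_r(\alpha)=\E\,e(\alpha h_1\cdots h_r)$.

\begin{Lem}\label{l5}
For $r\ge1$,
$$
\int_0^1\psi_r(\alpha)^{4^r}d\alpha\le\exp(O(r4^r))N^{-r}.
$$
\end{Lem}

\begin{proof}
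Let $b_r=\max\{1,N^r\int_0^1\psi_r^{4^r}\}$. Parseval's identity gives $b_1=1$. Put $t=4^r$, and let $Z$ be a sum of $t$ independent copies of $h_1\cdots h_r$. Then $|Z|\le Y:=tN^r$, and $Z$ takes each value with probability at most $b_rN^{-r}$. Separating the term $h_{r+1}=0$ and using H\"older's inequality, we have
$$
\psi_{r+1}(\alpha)^{4t}\le2^{4t}\Big(N^{-4t}+\big(\E_{0<|y|<N}\,\psi_r(\alpha y)^t\big)^4\Big).
$$
The integral of the last fourth power is $\Prob(y_1Z_1+\cdots+y_4Z_4=0)$. Here the $Z_i$ are copies of $Z$, the $y_i$ are uniform on $0<|y|<N$, and all eight are independent.

Fix $(y_1,\ldots,y_4)$ and write it as $q(y_1',\ldots,y_4')$, where $q$ is the greatest common divisor. Let $H=\max|y_i'|$, say $H=|y_1'|$. In an integer solution of $\sum y_iz_i=0$, the triple $(z_2,z_3,z_4)$ determines $z_1$ and lies in one of $H^2$ classes modulo $H$. Since $H\le Y$, there are $O(Y^3/H)$ solutions with all $|z_i|\le Y$. Given $q$ and $H$, there are $O(H^3)$ choices of the $y_i$. So our probability is
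$$
\ll N^{-4}(b_rN^{-r})^4\,Y^3\sum_{q\ge1}\sum_{H\le N/q}H^2\ll t^3b_r^4N^{-r-1}.
$$
Hence $\log b_{r+1}\le4\log b_r+O(4^r)$, and the lemma follows by induction.
\end{proof}

\begin{Lem}\label{l6}
$$
\int_{\T^d}|F(\theta)|^{2\cdot8^d}d\theta\le\exp(O(8^d))N^{-d(d+1)/2}.
$$
\end{Lem}

\begin{proof}
For $1\le r\le d$, let
$$
G_r(\theta)=\sum e(\theta\cdot\Delta_{h_1}\cdots\Delta_{h_r}f(x)),
$$
where the sum is over the integer tuples $(x,h_1,\ldots,h_r)$ such that $x+\sum_{i\in J}h_i\in A$ for all $J\subseteq\{1,\ldots,r\}$. We call these the tuples of level $r$. Weyl differencing \cite[Lemma 2.3]{Vaughan} gives $|NF|^{2^r}\le(2N)^{2^r-r-1}G_r$. Put $t=4^d$. Multiplying the $t$-th powers of these inequalities and using $|F|\le1$, we obtain
$$
|F|^{2\cdot8^d}\le2^{2\cdot8^d}\prod_{r=1}^d\big((2N)^{-r-1}G_r\big)^t.
$$

The integral of $\prod_rG_r^t$ counts the ways to choose $t$ tuples of each level so that the associated vectors $\Delta_{h_1}\cdots\Delta_{h_r}f(x)$ have sum zero. The first $r-1$ coordinates of a vector of level $r$ vanish, and its $r$-th coordinate is $h_1\cdots h_r$. Choose the levels in increasing order. Once the lower levels are fixed, the $r$-th coordinate prescribes the sum of the $t$ products $h_1\cdots h_r$ at level $r$. So the number of choices at that level is at most
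$$
(2N)^{(r+1)t}\int_0^1\psi_r(\alpha)^t\,d\alpha\le(2N)^{(r+1)t}\exp(O(r4^r))N^{-r}
$$
by Lemma \ref{l5}. Taking the product over $r$ completes the proof.
\end{proof}

Hadamard's inequality gives $V\le\prod_{r\le d}N^r=N^{d(d+1)/2}$. So by Lemmas \ref{l4} and \ref{l6}, $f$ is $B$-regular with $B=c_1^d$, for an absolute integer $c_1\ge8$. Let $c_0=c_1^C$, and suppose that $N\ge c_0^dm$ satisfies \eqref{div}. Then
$$
\frac Nm\bar f=\frac1m\bigg(\binom N2,\ldots,\binom N{d+1}\bigg)\in\Z^d.
$$
Theorem \ref{t3}, with $k_i=N/m$ and $S_i=k_i\bar f$, gives a partition on whose parts each of $1,\binom x1,\ldots,\binom xd$ has equal sums. This is a Prouhet partition of degree $d$.

Finally, let $k$ be the least multiple of $\operatorname{lcm}(1,\ldots,d+1)$ with $k\ge c_0^d$. This least common multiple is at most $3^{d+1}\le9^d$, so $k\le c_0^d+9^d$. Since $\binom{mk}r=m\cdot\frac kr\binom{mk-1}{r-1}$, the length $N=mk$ satisfies \eqref{div} for every $m$. This proves Theorem \ref{t1}.\qed

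\medskip
Pollack and Trevi\~no \cite{PT} studied, for given $d$ and $m$, the values of $N$ for which $1^d,\ldots,N^d$ can be split into $m$ sets with equal sums. We obtain the following result, which is uniform in $m$.

\begin{Cor}
For each $d\ge1$ there is $C_d$ such that, if $N\ge C_dm$ and $m$ divides $1^d+\cdots+N^d$, then $\{1^d,\ldots,N^d\}$ can be split into $m$ sets with equal sums.
\end{Cor}

\begin{proof}
Use the same map $f$ on $A=\{0,\ldots,N\}$. We have $x^d=w\cdot f(x)$ for some $w\in\Z^d$ with $w_1=1$. Obtain the $k_i$ by rounding $|A|/m$, and the last $d-1$ coordinates of the $S_i$ by rounding those of $s(A)/m$, up or down so that all totals are preserved. Define the first coordinate of $S_i$ by $w\cdot S_i=w\cdot s(A)/m$. Then $S_i\in\Z^d$, $\sum S_i=s(A)$, and the coordinates of $S_i-s(A)/m$ are $O_d(1)$.

The $r$-th unit vector equals $\Delta_1^rf(0)$, so it has norm at most $2^rB$ by (i). Also $\|\bar f\|\le B$, because $f(0)=0$. Hence $\|S_i-k_i\bar f\|=O_d(1)$, and Theorem \ref{t3} applies when $C_d$ is large.
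\end{proof}

\section{Proof of Theorem \ref{t2}}

A sum of $k$ odd primes has the parity of $k$, so the congruence is necessary. Conversely, let $A=P$, $d=1$ and $f(p)=(p-1)/2$. The congruence says that $k\bar f\in\Z$. By Theorem \ref{t3}, it remains to show that $f$ is $B$-regular for some $B$ depending only on $\delta$. As $N\ge k_0(\delta)$, we may assume that $N$ is a large integer. Implied constants may now depend on $\delta$.

By the prime number theorem, an interval of length $N/8$ contains at most $\pi(N)/4<|P|/2$ elements of $P$. Hence the standard deviation $V$ satisfies $N\ll V\le N$. Since $\|x\|=|x|/V$, this gives (i). Condition (iii) follows from Schnirelmann's sieve estimate (see \cite[Chapter 7]{Nathanson})
\begin{equation}\label{schn}
|\{(p_1,\ldots,p_4):p_i\le N\text{ prime},\ p_1+p_2=p_3+p_4\}|\ll\frac{N^3}{(\log N)^4},
\end{equation}
which shows that $\int_0^1|F|^4\ll1/N$.

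For (ii), let $|F(\theta)|=1-\eta$, where we may assume that $\eta$ is small in terms of $\delta$. As in Lemma \ref{l4}, $\E_{p\in P}\di{\theta f(p)-\beta}^2\le\eta$ for some $\beta$. Put $\delta'=\delta/2+1/4$, so that $1/2<\delta'<\delta$. By Markov's inequality there is $P'\subseteq P$ with $|P'|\ge\delta'\pi(N)$ on which $\di{\theta f(p)-\beta}\ll\sqrt\eta$. Let
$$
D=\{f(p)-f(p'):p,p'\in P'\}.
$$
Then $\di{\theta x}\ll\sqrt\eta$ for $x\in D$. Also $|D|\gg N$, by \eqref{schn} and the Cauchy--Schwarz inequality. In particular the greatest common divisor $q$ of the elements of $D$ is bounded. The set $P'$ lies in one class modulo $2q$ and $\delta'>1/2$, so the prime number theorem for arithmetic progressions forces $q=1$.

Let $M=\max D$, so that $N\ll M\le N$. The Cayley graph of $\Z/M\Z$ defined by $D$ is connected and has degree $\gg M$. The neighbourhoods of every third vertex on a shortest path are disjoint, so the diameter is $O(1)$. Thus each integer $x\in[0,N]$ is congruent modulo $M$ to a sum of $O(1)$ elements of $D$. Since $\pm M\in D$, it is even equal to a sum of $O(1)$ elements of $D$. Hence
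$$
\di{\theta x}\ll\sqrt\eta\qquad(x=0,1,\ldots,N).
$$
For small $\eta$ all these distances are below $1/4$. The sequence $x\di\theta$ then has steps below $1/4$ and avoids $[1/4,3/4]$, so $N\di\theta=\di{N\theta}\ll\sqrt\eta$. Therefore $\rho(\theta)=V\di\theta\ll\sqrt\eta$, which gives (ii).\qed

\section{Further Remarks}

We now show that the threshold in Theorem \ref{t1} must grow exponentially with $d$, however large $m$ is. The argument is a divisibility argument of the kind used by Boyd \cite{Boyd}.

Let $d\ge3$. Choose a prime $k$ with $2^{d-1}<k<2^d$, and let $m$ be any prime greater than $d+1$. Then $N=mk$ is coprime to $(d+1)!$, so $N$ divides $\binom Nr$ for $1\le r\le d+1$ and \eqref{div} holds. Suppose that $A_1,\ldots,A_m$ is a Prouhet partition of degree $d$, and let
$$
W_i(z)=\sum_{x\in A_i}z^x.
$$
Each $W_i-W_1$ is divisible by $(z-1)^{d+1}$ in $\Z[z]$, so $2^{d+1}$ divides $W_i(-1)-W_1(-1)$. This difference has absolute value at most $2k<2^{d+1}$, and therefore vanishes. As $N$ is odd, we get
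$$
mW_1(-1)=\sum_{x=1}^N(-1)^x=-1,
$$
which is impossible.

This example concerns the range in which \emph{every} length satisfying \eqref{div} occurs. It does not exclude shorter partitions of specially chosen lengths. We have not determined the true growth of $N(d,m)/m$ as a function of $d$. Our constant $c_0$ is large, so Theorem \ref{t1} improves on the bound $2m^d$ for all $d\ge2$ once $m$ exceeds an absolute constant, but not for small $m$.

\end{document}
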